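\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}

\title{Dual perfect bases and presentations in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every relation in a dual perfect space is a sum of relations involving at most two indices. For a graded algebra which is free over its parabolic subalgebras, we prove that the right ideals attached to the vertices have a common basis if and only if the $n$-th Tor group is supported on at most $n$ vertices for every $n$. In particular, a Nichols algebra of diagonal type with a dual perfect basis is presented in rank two. Finally, for a simply-laced semisimple Lie algebra, we show that all simple highest weight modules have dual perfect bases exactly when each simple factor has type $A_1$ or $A_2$, and that the same condition governs the negative half of the small quantum group.
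\end{abstract}

\maketitle

\section*{Introduction}

Perfect bases were introduced by Berenstein and Kazhdan \cite{BK} in order to read off a crystal from a representation without passing to $q=0$. Kahng, Kang, Kashiwara and Suh \cite{KKKS} defined the dual notion for any graded vector space with a family of lowering operators. They proved that the resulting graph depends only on the highest weight part of the basis. They also proved that the lower global bases, and the classes of indecomposable projective modules over Khovanov-Lauda-Rouquier algebras, are dual perfect.

Their uniqueness theorem needs no hypothesis on the operators, but all their examples come from generalized Kac-Moody algebras. One would like to know which other algebras and modules have such bases. Natural candidates are small quantum groups, Nichols algebras, non-integrable simple modules and simple modules in positive characteristic. A negative answer also excludes any categorification whose indecomposable projectives would form a dual perfect basis.

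In this paper, we give an obstruction which applies to all of these. Our main result (Theorem~\ref{thm:criterion}) concerns a multigraded algebra $A$ which is free over its parabolic subalgebras. It says that the right ideals $A_i^+A$ are spanned by subsets of a single basis if and only if
\[
\Tor_n^A(\kk,\kk)_\beta=0\quad\text{whenever $\beta$ involves more than $n$ simple roots.}
\]
A dual perfect basis is such a basis. The case $n=2$ then shows that $A$ is defined by relations in at most two vertices. For modules, we prove that a proper quotient which splits in rank two never has a dual perfect basis (Theorem~\ref{thm:rigid}). In Section~\ref{sec:app}, we apply these results to the candidates above.

Bases adapted to the Chevalley generators go back to the good bases of Gelfand and Zelevinsky \cite{GZ}. Our criterion is modelled on Backelin's characterization of Koszul algebras by distributive lattices, and the linear algebra of Section~\ref{sec:dist} is taken from that theory \cite[Chapter 1]{PP}. For symmetrizable Kac-Moody algebras in characteristic zero, the vanishing above follows from the theorem of Garland and Lepowsky \cite{GL}, and its case $n=2$ is contained in the theorem of Gabber and Kac \cite{GK}. The point here is that neither a Casimir operator nor a Weyl group is needed, and that the converse holds.

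We should say plainly what is not achieved. The problem raised in \cite{KKKS}, to characterize the bases coming from Khovanov-Lauda-Rouquier algebras of non-symmetric type, is not solved here. Our criterion is necessary and sufficient for a basis adapted to the ideals $A_i^+A$. For a dual perfect basis, we prove only that it is necessary.

\section{Dual perfect bases}\label{sec:dpb}

Let $\kk$ be a field and let $I$ be a finite set. Put $Q^+=\bigoplus_{i\in I}\Z_{\ge0}\alpha_i$, and fix an abelian group $P$ containing $\bigoplus_i\Z\alpha_i$. We write $\mu\le\nu$ if $\nu-\mu\in Q^+$. For $\beta=\sum n_i\alpha_i\in Q^+$, set $\supp\beta=\{i\mid n_i\ne0\}$.

A \emph{pre-dual perfect space} is a $P$-graded vector space $V$ with operators $f_i\colon V_\mu\to V_{\mu-\alpha_i}$, whose weights lie in a finite union of sets $\lambda-Q^+$. We also assume that its weight spaces are finite-dimensional. For $v\neq0$, let $\ell_i(v)$ be the largest $n$ such that $v\in f_i^nV$.

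\begin{defn}[\cite{KKKS}]
A basis $\B$ of weight vectors is \emph{dual perfect} if there are maps $\mathbf f_i\colon\B\to\B\cup\{0\}$ with the following properties.
\begin{enumerate}
\item For every $b\in\B$, we have $f_ib-c\,\mathbf f_ib\in f_i^{\ell_i(b)+2}V$ for some $c\in\kk^\times$.
\item The map $\mathbf f_i$ is injective on the elements which it does not send to $0$.
\end{enumerate}
\end{defn}

We shall use two known facts.

\begin{lem}[{\cite[Lemma 4.4]{KKKS}}]\label{lem:span}
If $\B$ is dual perfect, then each $f_i^nV$ is spanned by a subset of $\B$.
\end{lem}

\begin{prop}[\cite{K91,K93,JKK}; see {\cite[Proposition 3.3]{KKKS}}]\label{prop:global}
Let $\g$ be a symmetrizable generalized Kac-Moody algebra with $a_{ii}\in2\Z$. Let $V$ be the integral form of $U_q^-(\g)$ or of an integrable highest weight module, and let $\{G(b)\}$ be its lower global basis.
\begin{enumerate}
\item Each submodule $\sum_{m\ge n}f_i^{(m)}V$ is spanned by a subset of $\{G(b)\}$.
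\item If $i$ is real, then $f_iG(b)-[\varepsilon_i(b)+1]_i\,G(\tilde f_ib)$ is a combination of the $G(b')$ with $\varepsilon_i(b')>\varepsilon_i(b)+1$. If $i$ is imaginary, then $f_iG(b)=G(\tilde f_ib)$.
\end{enumerate}
For Kac-Moody algebras, these statements hold over $\Z[q,q^{-1}]$.
\end{prop}

Specializing at $q=1$, we see that $U(\n^-)$ has a dual perfect basis in characteristic zero. Hence so does every Verma module.

In one case, existence is automatic.

\begin{prop}\label{prop:free}
Suppose that $|I|\le2$ and that the weight spaces of each $V/f_iV$ have dimension at most one. Then $V$ has a dual perfect basis.
\end{prop}

\begin{proof}
Two filtrations of a finite-dimensional space have a common adapted basis. So we may choose a basis $\B$ of weight vectors adapted to all the $f_i^nV$. The operator $f_i^n$ maps $V/f_iV$ onto $f_i^nV/f_i^{n+1}V$. Hence an element $b\in\B$ is determined by its weight and by $\ell_i(b)$.

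Let $n=\ell_i(b)$. If $f_ib\in f_i^{n+2}V$, set $\mathbf f_ib=0$. Otherwise, $f_ib$ is congruent modulo $f_i^{n+2}V$ to a non-zero multiple of the unique element of $\B$ with the same weight and with $\ell_i=n+1$. Take this element as $\mathbf f_ib$. It determines the weight of $b$ and $\ell_i(b)$, and so it determines $b$.
\end{proof}

\section{Distributive families}\label{sec:dist}

A finite family $(X_i)_{i\in S}$ of subspaces of a finite-dimensional space $W$ is \emph{distributive} if each $X_i$ is spanned by a subset of one basis of $W$. For graded spaces, the definition is applied in each weight.

Set $X_J=\bigcap_{j\in J}X_j$ and $X_\emptyset=W$. After ordering $S$, the alternating sums of the inclusions define a complex
\[
C(W;(X_i)_{i\in S}),\qquad C_p=\bigoplus_{J\subset S,\ |J|=p}X_J,\qquad H_0=W\Big/\sum_iX_i .
\]
We call it \emph{acyclic} if $H_p=0$ for all $p>0$. If $|S|=r\ge2$, then we always have
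\begin{equation}\label{eq:top}
H_r=H_{r-1}=0.
\end{equation}
Indeed, the differential is injective on $C_r$, and the components of a cycle of degree $r-1$ agree up to sign, so they lie in $X_S$.

The next lemma is a form of \cite[Chapter 1, Proposition 7.2]{PP}. We include a proof.

\begin{lem}\label{lem:dist}
A family is distributive if and only if the complexes of all its subfamilies are acyclic.
\end{lem}

\begin{proof}
An adapted basis splits the complex into one summand for each basis vector $b$. This summand is the augmented chain complex of the simplex on $\{i\mid b\in X_i\}$. It is exact, unless that set is empty, in which case it sits in degree $0$. This proves one direction.

For the converse, let $J$ and $J'$ be disjoint subsets of $S$, and put
\[
C(J,J')=C(X_J;(X_J\cap X_i)_{i\in J'}).
\]
For $j\notin J\cup J'$, there is an exact sequence of complexes
\[
0\to C(J,J')\to C(J,J'\cup\{j\})\to C(J\cup\{j\},J')[1]\to0 .
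\]
The complexes $C(\emptyset,J')$ are acyclic by hypothesis. By induction on $|J|$, every $C(J,J')$ is acyclic.

Choose a complement $W_J$ to $\sum_{i\notin J}X_{J\cup\{i\}}$ in $X_J$. By descending induction, $X_J=\sum_{L\supset J}W_L$. The Euler characteristic of $C(J,S\setminus J)$ gives
\[
\dim W_J=\sum_{L\supset J}(-1)^{|L\setminus J|}\dim X_L .
\]
Summing over $J$, we obtain $\sum_J\dim W_J=\dim W$. Thus $W=\bigoplus_JW_J$, and each $X_i$ is a sum of some of the $W_J$.
\end{proof}

\section{Relations in dual perfect spaces}\label{sec:rel}

For a pre-dual perfect space $V$ and $J\subset I$, write $f_JV=\sum_{j\in J}f_jV$. A \emph{relation} is a family $(v_i)_{i\in I}$ of vectors such that $\sum_if_iv_i=0$.

\begin{prop}\label{prop:rel}
If $V$ has a dual perfect basis, then every relation is a sum of relations with at most two non-zero components.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:span} and~\ref{lem:dist}, the complex of the family $(f_iV)$ has $H_1=0$. Hence there are elements $w_{ij}=-w_{ji}\in f_iV\cap f_jV$, for $i\ne j$, such that $f_iv_i=\sum_{j\ne i}w_{ij}$.

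Choose $v_{ij}$ with $f_iv_{ij}=w_{ij}$. Each pair $(v_{ij},v_{ji})$ is a relation. After subtracting these, the $i$-th component of the given relation is $v_i-\sum_jv_{ij}$. This vector lies in $\ker f_i$, so it is a relation by itself.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $\pi\colon\widetilde V\to V$ be a surjective graded map of pre-dual perfect spaces which commutes with all the $f_i$, and let $K$ be its kernel. Assume that
\begin{enumerate}
\item $K\subset f_I\widetilde V$,
\item for each $J\subset I$ with $|J|\le2$, the map $\pi$ has a section commuting with the $f_j$ for $j\in J$.
\end{enumerate}
If $V$ has a dual perfect basis, then $\pi$ is an isomorphism.
\end{thm}

\begin{proof}
Suppose that $K\ne0$. Let $\mu$ be a maximal weight of $K$ and let $0\neq x\in K_\mu$. By (1), we have $x=\sum_if_i\tilde v_i$ with $\tilde v_i\in\widetilde V_{\mu+\alpha_i}$. By the choice of $\mu$, the map $\pi$ is bijective in each weight $\mu+\alpha_i$.

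The family $(\pi\tilde v_i)$ is a relation in $V$. Decompose it into homogeneous relations as in Proposition~\ref{prop:rel}, and lift each component through these bijections. We obtain
\[
x=\sum_{|J|\le2}x_J,\qquad x_J\in K_\mu\cap f_J\widetilde V .
\]
By (2), we have $K\cap f_J\widetilde V=f_JK$. This space is zero in weight $\mu$, since $\mu$ is maximal. Hence $x=0$, a contradiction.
\end{proof}

\section{The homological criterion}\label{sec:crit}

Let $A=\bigoplus_{\beta\in Q^+}A_\beta$ be a graded algebra with finite-dimensional components and $A_0=\kk$. For $J\subset I$, set
\[
A_J=\bigoplus_{\supp\beta\subset J}A_\beta .
\]
It is both a subalgebra and a quotient of $A$. We write $A_i$ for $A_{\{i\}}$ and $A_i^+$ for its augmentation ideal.

\begin{defn}
We say that $A$ is \emph{parabolically free} if it is generated by the $A_i$ and is free as a graded left $A_J$-module for every $J\subset I$.
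\end{defn}

This property passes to each $A_S$. Indeed, $A_S$ is a direct summand of $A$ as an $A_J$-module for $J\subset S$, and graded projective modules are free.

\begin{lem}\label{lem:hopf}
Suppose that $A$ is generated by the $A_i$ and is a graded bialgebra for the braiding given by a bicharacter of $\bigoplus_i\Z\alpha_i$. Then $A$ is parabolically free.
\end{lem}

\begin{proof}
The subalgebra $A_J$ is a connected graded braided bialgebra, hence a braided Hopf algebra. The projection $A\to A_J$ is a map of bialgebras. It makes $A$ into a left Hopf module over $A_J$. By the fundamental theorem of Hopf modules in a braided category \cite{T}, $A$ is free on its coinvariants.
\end{proof}

This covers enveloping algebras of $Q^+$-graded Lie superalgebras generated in the degrees $\alpha_i$. It also covers Nichols algebras of diagonal type and all specializations of the integral form of $U_q^-(\g)$.

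For $J\subset I$, define a right ideal of $A_J$ by
\[
K_J=\bigcap_{j\in J}A_j^+A_J,\qquad K_\emptyset=\kk .
\]

\begin{thm}\label{thm:criterion}
Let $A$ be parabolically free. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The family $(A_i^+A)_{i\in I}$ is distributive.
\item[(b)] $\Tor_n^A(\kk,\kk)_\beta=0$ whenever $n<|\supp\beta|$.
\end{enumerate}
If they hold and $S=\supp\beta$, then for all $n$ we have
\begin{equation}\label{eq:tor}
\Tor_n^A(\kk,\kk)_\beta\cong\Tor^{A_S}_{n-|S|}(K_S,\kk)_\beta .
\end{equation}
Moreover,
\begin{equation}\label{eq:den}
\frac1{\ch A}=\sum_{J\subset I}(-1)^{|J|}\,\frac{\ch K_J}{\ch A_J}.
\end{equation}
\end{thm}

\begin{proof}
Let $C$ be the complex of the family $(A_i^+A)_{i\in I}$, and put $r=|I|$. It is a complex of graded right $A$-modules. We have $H_0(C)=\kk$, because the $A_i$ generate $A$.

Since $A$ is free over $A_J$, we have
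\begin{equation}\label{eq:ind}
\bigcap_{j\in J}A_j^+A=K_J\otimes_{A_J}A,
\qquad
\Tor^A_s(K_J\otimes_{A_J}A,\kk)=\Tor_s^{A_J}(K_J,\kk).
\end{equation}
All weights of the last group are supported in $J$. Let $\mathbb T_n$ denote the homology of $C\otimes^{L}_A\kk$. Filter $C$ by its terms. In a weight $\beta$ with $\supp\beta=I$, only the term $J=I$ contributes, and it sits in degree $r$. Hence
\begin{equation}\label{eq:hyper}
(\mathbb T_n)_\beta\cong\Tor^A_{n-r}(K_I,\kk)_\beta\qquad\text{if }\supp\beta=I .
\end{equation}
In particular, this group vanishes for $n<r$.

If $\supp\beta\subset S$, then the bar complex shows that
\[
\Tor^A_n(\kk,\kk)_\beta=\Tor^{A_S}_n(\kk,\kk)_\beta .
\]
In such a weight, $C$ also coincides with the corresponding complex for $A_S$. Therefore both (a) and (b) pass from $A$ to $A_S$.

\smallskip
(a)$\Rightarrow$(b). Replacing $A$ by $A_S$, we may assume that $\supp\beta=I$. By Lemma~\ref{lem:dist}, $C$ is a resolution of $\kk$. Thus $\mathbb T_n=\Tor^A_n(\kk,\kk)$, and \eqref{eq:hyper} gives both (b) and \eqref{eq:tor}. By \eqref{eq:ind}, the Euler characteristic of $C$ gives \eqref{eq:den}.

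\smallskip
(b)$\Rightarrow$(a). We use induction on $r$, the cases $r\le2$ being clear. For $J\subsetneq I$, the family $(A_j^+A_J)_{j\in J}$ is distributive in $A_J$ by the induction hypothesis. Since $A$ is free over $A_J$, the family $(A_j^+A)_{j\in J}$ is distributive in $A$. By Lemma~\ref{lem:dist}, it remains to show that $C$ is acyclic.

Suppose not. Let $\beta$ be minimal such that $H_p(C)_\beta\ne0$ for some $p\ge1$. The induction hypothesis gives $\supp\beta=I$, and \eqref{eq:top} gives $p\le r-2$. Consider the spectral sequence
\[
E^2_{s,t}=\Tor^A_s(H_t(C),\kk)_\beta\ \Longrightarrow\ (\mathbb T_{s+t})_\beta .
\]
For $t\ge1$, the module $H_t(C)$ vanishes in all weights smaller than $\beta$. Hence $E^2_{0,t}=H_t(C)_\beta$, and $E^2_{s,t}=0$ for $s>0$. The only differential that can reach $E_{0,p}$ is therefore
\[
d^{p+1}\colon E^{p+1}_{p+1,0}\longrightarrow E^{p+1}_{0,p}=H_p(C)_\beta .
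\]
It is surjective, because $(\mathbb T_p)_\beta=0$ by \eqref{eq:hyper}. Its source is a subspace of $\Tor^A_{p+1}(\kk,\kk)_\beta$. This group is zero by (b), since $p+1<r$. We have reached a contradiction.
\end{proof}

We say that $A$ is \emph{presented in rank two} if it is the colimit, in the category of algebras, of the $A_J$ with $|J|\le2$. If $A$ is generated by elements $f_i\in A_{\alpha_i}$, we regard it as a pre-dual perfect space under left multiplication, with the sign of the grading reversed.

\begin{co}\label{co:serre}
Let $A$ be parabolically free. If $(A_i^+A)$ is distributive, then $A$ is presented in rank two. This holds in particular if $A$ is generated by elements $f_i\in A_{\alpha_i}$ and has a dual perfect basis.
\end{co}

\begin{proof}
The weights of a minimal set of homogeneous relations are those of $\Tor_2^A(\kk,\kk)$. By Theorem~\ref{thm:criterion}, they involve at most two indices. For the last statement, we have $A_i^+A=f_iA$, and Lemma~\ref{lem:span} applies.
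\end{proof}

\begin{co}\label{co:integral}
Let $\g$ be a symmetrizable Kac-Moody algebra and let $U^-$ be the $\Z[q,q^{-1}]$-form of $U_q^-(\g)$. For every homomorphism $\Z[q,q^{-1}]\to\kk$, the algebra $U^-\otimes\kk$ satisfies Theorem~\ref{thm:criterion}\,(b). The algebra $U^-$ is presented in rank two over $\Z[q,q^{-1}]$.
\end{co}

\begin{proof}
The first statement follows from Proposition~\ref{prop:global}\,(1) and Lemma~\ref{lem:hopf}. Let $U'$ be the colimit of the $U_J^-$ with $|J|\le2$. In each weight, $U'\to U^-$ is a surjection from a finitely generated module to a free module, so it splits. By Corollary~\ref{co:serre}, its kernel vanishes modulo every maximal ideal. Hence the kernel is zero.
\end{proof}

\section{Nichols algebras and simple modules}\label{sec:app}

Lemma~\ref{lem:hopf} and Corollary~\ref{co:serre} give the following at once.

\begin{thm}\label{thm:nichols}
Let $A$ be a Nichols algebra of diagonal type, or the enveloping algebra of the negative part of a contragredient Lie superalgebra. If $A$ has a dual perfect basis, then its ideal of relations is generated by elements involving at most two generators.
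\end{thm}

Next we consider small quantum groups. Let $\g$ be semisimple and let $\zeta\in\mathbb C$ be a root of unity of odd order $\ell>3$. Let $U_\zeta^-$ be the algebra defined by the quantum Serre relations at $\zeta$. We recall the following from \cite{DK,DKP}.

The $\ell$-th powers $F_\beta^\ell$ of the root vectors are central. They freely generate a polynomial algebra $Z$, which does not depend on the reduced expression used, and $U_\zeta^-$ is free of finite rank over $Z$. The negative half of the small quantum group is $u_\zeta^-=U_\zeta^-/Z^+U_\zeta^-$. It is a finite-dimensional braided Hopf algebra.

\begin{prop}\label{prop:small}
If $\g$ has a simple factor of rank at least three, then $u_\zeta^-$ has no dual perfect basis.
\end{prop}

\begin{proof}
The colimit of the parabolic subalgebras of $u_\zeta^-$ of rank at most two is the quotient of $U_\zeta^-$ by the $F_\beta^\ell$ with $|\supp\beta|\le2$. It is free and non-zero over the polynomial algebra in the remaining $F_\beta^\ell$. There is a root with $|\supp\beta|\ge3$, so this colimit is infinite-dimensional. Hence $u_\zeta^-$ is not presented in rank two, and Corollary~\ref{co:serre} applies.
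\end{proof}

Now let $\g$ be a complex generalized Kac-Moody algebra as in Proposition~\ref{prop:global}, with its invariant form normalized so that $(\alpha_i,\alpha_j)\in\Z$. Let $M(\lambda)$ be the Verma module and let $L(\lambda)$ be its simple quotient.

\begin{thm}\label{thm:hw}
Suppose that $(\lambda,\beta)\notin\mathbb Q$ for every positive root $\beta$ with $|\supp\beta|\le2$. Then a non-zero quotient of $M(\lambda)$ has a dual perfect basis if and only if it is $M(\lambda)$ itself. In particular, $L(\lambda)$ has a dual perfect basis if and only if $M(\lambda)$ is simple.
\end{thm}

\begin{proof}
We have seen that $M(\lambda)$ has a dual perfect basis. Let $V$ be a non-zero quotient and let $|J|\le2$. Write $\g_J$ for the Levi subalgebra attached to $J$.

By \cite{KK}, a Verma module over $\g_J$ of highest weight $\nu$ can be reducible only if $2(\nu+\rho,\beta)=m(\beta,\beta)$ for a positive root $\beta$ of $\g_J$ and an integer $m>0$. Our hypothesis excludes this for every $\nu\in\lambda-Q^+$.

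Hence a vector of maximal weight in any $\g_J$-subquotient of $V$ generates a Verma module over $\g_J$. Removing such submodules in order of decreasing weight, we see that $V$ is a free $U(\n_J^-)$-module. So $M(\lambda)\to V$ splits over $U(\n_J^-)$. Its kernel does not meet the highest weight space, so it lies in $f_IM(\lambda)$. Theorem~\ref{thm:rigid} now applies.
\end{proof}

\begin{co}\label{co:ADE}
For a simply-laced semisimple Lie algebra $\g$, the following conditions are equivalent.
\begin{enumerate}
\item Every simple highest weight module has a dual perfect basis.
\item The algebra $u_\zeta^-$ has a dual perfect basis.
\item Every simple factor of $\g$ has type $A_1$ or $A_2$.
\end{enumerate}
\end{co}

\begin{proof}
Assume (3). Tensor products of dual perfect bases for mutually commuting families of operators are dual perfect. So we may assume that $\g$ is simple. In type $A_2$, let $U$ be $U(\n^-)$ or $U_\zeta^-$. The space $U/f_1U$ is spanned by the PBW monomials in the two root vectors other than $f_1$, and these monomials have distinct weights. The same holds for $f_2$. Thus Proposition~\ref{prop:free} applies to every graded quotient of $U$. It clearly applies in type $A_1$ as well. This proves (1) and (2).

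If (3) fails, then (2) fails by Proposition~\ref{prop:small}. Choose a positive root $\gamma$ with $|\supp\gamma|=3$. On the complex hyperplane $\langle\lambda+\rho,\gamma^\vee\rangle=1$, the weights violating the hypothesis of Theorem~\ref{thm:hw} form a countable union of proper affine subspaces. Take $\lambda$ on the hyperplane and outside this union. Then $M(\lambda)$ is reducible by \cite{KK}, so $L(\lambda)$ has no dual perfect basis.
\end{proof}

We have not settled the analogue of Corollary~\ref{co:ADE} in types $B_2$ and $G_2$.

Finally, let $G$ be a simply connected semisimple group over an algebraically closed field of characteristic $p$. For a dominant weight $\lambda$, let $\Delta(\lambda)$ be the Weyl module and let $L(\lambda)$ be its simple quotient. Let $c(\lambda)$ be the maximum of $\langle\lambda,\gamma^\vee\rangle$ over all roots $\gamma$.

\begin{thm}\label{thm:mod}
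Suppose that $p\ge c(\lambda)+5$. Then $L(\lambda)$ has a dual perfect basis if and only if $\Delta(\lambda)$ is simple.
\end{thm}

\begin{proof}
Every weight $\mu$ of $\Delta(\lambda)$ satisfies $|\langle\mu,\gamma^\vee\rangle|\le c(\lambda)$. Hence $f_i^{(m)}$ acts by zero for $m\ge p$, and $\Delta(\lambda)$ is generated by its highest weight vector under the $f_i$. If $\tilde f_ib\ne0$, then $1\le\varepsilon_i(b)+1\le c(\lambda)<p$. By Proposition~\ref{prop:global}, the global basis therefore specializes to a dual perfect basis of $\Delta(\lambda)$.

Conversely, let $G_J$ be a standard Levi subgroup with $|J|\le2$. Its Coxeter number is at most $6$. So the highest weight $\mu$ of any $G_J$-composition factor of $\Delta(\lambda)$ satisfies
\[
\langle\mu+\rho_J,\gamma^\vee\rangle\le c(\lambda)+5\le p
\]
for all positive roots $\gamma$ of $G_J$. Thus $\mu$ lies in the closure of the bottom alcove. By the linkage principle, $\Delta(\lambda)$ is a semisimple $G_J$-module \cite[II.5.6, II.6.17]{J}. Hence $\Delta(\lambda)\to L(\lambda)$ splits over $G_J$, and Theorem~\ref{thm:rigid} applies.
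\end{proof}

\begin{rem}
For example, let $p\ge7$ divide $n$. Then the simple $SL_n$-module $\mathfrak{sl}_n/\kk$ has no dual perfect basis. In weight zero, the subspaces $f_iV$ are $n-1$ lines in general position in a space of dimension $n-2$. Every proper subfamily of these lines is distributive. So the condition on all the indices at once cannot be replaced by conditions on a bounded number of them.
\end{rem}

\end{document}
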